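\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lm}[thr]{Lemma}
\newtheorem{pr}[thr]{Proposition}
\newtheorem{cl}[thr]{Claim}

\begin{document}
\title[Triangle groups and symplectic tori]{Triangle groups and symplectic tori in the fiber class of elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract.} This note gives an elementary proof of Vidussi's theorem that every positive multiple $q[F]$ of the fiber class of $E(n)$, $n\geq 3$, contains infinitely many symplectic tori, no two of which are related by a diffeomorphism of $E(n)$. We construct tori $T^{p,q}$ for which the fundamental group of the complement, modulo its center, is a $(2,3,k)$ triangle group, with $k$ growing with $p$. The computation needs only van Kampen's theorem. It also covers $n=2$, and it distinguishes the tori up to homeomorphism.

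\section{Introduction and statement of the result}

A homology class of a symplectic $4$-manifold can contain infinitely many isotopy classes of connected symplectic surfaces. Fintushel and Stern \cite{FS1} discovered this using tori of the form $S^{1}\times(\mbox{closed braid})$ near a fiber $F$ of an elliptic surface $E(n)$, and their method was extended to all the classes $q[F]$ with $q\geq 2$ in \cite{EP1} and \cite{FS2}. Vidussi \cite{V} gave the first examples in a primitive class: he treated all $q\geq 1$, for $n\geq 3$, and distinguished the tori up to orientation-preserving diffeomorphism. Etg\"u and Park found further primitive examples in \cite{EP2} and \cite{EP3}.

These proofs pass to an auxiliary $4$-manifold, express its Seiberg--Witten invariant through the Alexander polynomial of a link by means of gluing theorems, and then compare the polynomials. The fundamental group of the complement is a much simpler invariant. It is known to distinguish tori in the knot surgery manifolds $E(n)_{K}$, where the group of the nontrivial knot $K$ is available (\cite{EP4}, \cite{PPV}), but it fails for several of the standard families (\cite{FS1}, \cite{EP4}). Here we choose tori in $E(n)$ itself for which it succeeds, and obtain Vidussi's theorem in the following stronger form.

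\begin{thr}\label{main}
Let $n\geq 2$. There is a symplectic form $\omega$ on $E(n)$ such that, for every $q\geq 1$, the class $q[F]$ is represented by embedded $\omega$-symplectic tori $T^{p,q}$, $p\geq 1$, whose complements have pairwise nonisomorphic fundamental groups. In particular, for $i\neq j$ the pairs $(E(n),T^{i,q})$ and $(E(n),T^{j,q})$ are not diffeomorphic, or even homeomorphic, and the two tori are not isotopic.
\end{thr}

The idea is as follows. Braiding seems useless in the class $[F]$, because there is only one strand to braid. But the neck of a fiber sum has the form $S^{1}\times(T^{2}\times[0,1])$, and $T^{2}\times[0,1]$ fibers over the circle in many ways. After a slight tilt of the fibration, and of the symplectic form with it, the circle that gives $F$ is a closed braid on $m$ strands. This leaves enough room to prescribe the relations of a triangle group.

The tilted form is a case of Gompf's perturbation \cite[Lemma 1.6]{G}. It was used on the same neck by Etg\"u and Park \cite{EP2}, for classes with a nonzero rim torus component. Imposing relations by gluing in fiber complements is also due to Gompf. Kim and Ruberman \cite[Theorem 3.1]{KR} applied that technique to the complement of $S^{1}\times(\mbox{torus knot})$, as we do, in an ambient manifold that depends on the desired group. What we add is that two relations suffice, and that they can be imposed while keeping the manifold $E(n)$, the form and the class $q[F]$ all fixed.

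We remark that our tori are not those of \cite{V}, and that we do not claim the result for every symplectic form. The proof gives an $\omega$ arbitrarily close to a fiber sum form. The Appendix, which is not needed for Theorem \ref{main}, shows that $\omega$ can instead be chosen to be K\"ahler and to be itself a fiber sum form, of the kind used in \cite{V}.

\section{Construction of the family of knots}\label{knots}

Fix a positive multiple $m$ of $6$. Given $p,q\geq 1$, put
\[
N=mq,\qquad k=q+pN\geq 7 .
\]
In $M=S^{1}\times\PP^{1}$, with coordinates $|w|=1$ and $z\in\C\cup\{\infty\}$, consider the torus knot
\[
J=\{(z^{N},z) : |z|=1\},
\]
oriented by $z$. The torus $\{|z|=1\}$ divides $M$ into two solid tori. The complement of $J$ in this torus is an annulus, whose core runs $N$ times along each of them. By van Kampen's theorem,
\begin{equation}\label{torusknot}
\pi_{1}(M\setminus J)=\langle a,b \mid a^{N}=b^{N}\rangle ,
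\end{equation}
where $a$ and $b$ are the circles $S^{1}\times\{0\}$ and $S^{1}\times\{2\}$, joined to the base point $(-1,1)$ along $\{-1\}\times[0,2]$.

Both $a$ and $b$ lie in $U=(S^{1}\times\C)\setminus J$, and $w:U\to S^{1}$ is a fiber bundle. The loops
\begin{equation}\label{words}
a^{-2}b^{3}\qquad\mbox{and}\qquad (ab^{-1})^{k}a^{-2}b^{3}
\end{equation}
have degree one over $S^{1}$. By homotopy lifting they are freely homotopic in $U$ to sections, that is, to the graphs $C_{1}$ and $C_{2}$ of smooth functions $s_{1},s_{2}:S^{1}\to\C$. After adding a small generic constant to $s_{2}$, the graphs are disjoint. Then
\[
\Phi(w,z)=(w,\zeta),\qquad \zeta=w^{-p}\,\frac{z-s_{2}(w)}{z-s_{1}(w)},
\]
is a diffeomorphism of $M$, since it is a M\"obius transformation on each sphere. It carries $C_{1}$ to $S^{1}\times\{\infty\}$ and $C_{2}$ to $S^{1}\times\{0\}$. We define
\[
K_{p,q}=\Phi(J)\subset S^{1}\times\C^{*}.
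\]

\begin{lm}\label{knot}
The map $w:K_{p,q}\to S^{1}$ is a local diffeomorphism, and the winding numbers of $(w,\zeta)$ along $K_{p,q}$ are $(mq,q)$. The quotient of $\pi_{1}(M\setminus K_{p,q})$ by the normal closure of the loops $S^{1}\times\{0\}$ and $S^{1}\times\{\infty\}$ is
\begin{equation}\label{group}
G_{p,q}=\langle a,b\mid a^{N}=b^{N},\ a^{2}=b^{3},\ (ab^{-1})^{k}=1\rangle .
\end{equation}
\end{lm}

\noindent{\bf Proof:} The statements about $w$ hold for $J$, and $\Phi$ preserves $w$. The presentation (\ref{group}) results from (\ref{torusknot}) by killing the two words (\ref{words}). It remains to find the winding number of $\zeta$.

For a loop $C$ in $U$, let $\ell(C)$ be the winding number along $C$ of the nowhere zero function $z^{N}-w$. We have $\ell(a)=1$ and $\ell(b)=0$, so $\ell(C_{2})-\ell(C_{1})=k$. Now
\[
s_{i}(w)^{N}-w=\prod_{z^{N}=w}(s_{i}(w)-z),
\]
and as $w$ goes once around $S^{1}$, the $N$ points $(w,z)$ in this product together traverse $J$ once. Hence $\ell(C_{i})$ is also the winding number of $z-s_{i}(w)$ along $J$. The winding number of $\zeta$ is therefore $-pN+k=q$. \qed

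\section{Symplectic tori associated to $K_{p,q}$}\label{tori}

We first fix the symplectic form. Let $W=T^{3}\times[0,1]$, with coordinates $t,x,y\in\R/\Z$ and $r\in[0,1]$.

\begin{cl}\label{neck}
For $n\geq 2$ we can write $E(n)=X_{0}\cup W\cup X_{1}$, where each $X_{i}$ is simply connected and is attached along $\partial X_{i}=\{r=i\}$, and the $(t,x)$-tori represent $[F]$. Moreover, for some positive multiple $m$ of $6$, there is a symplectic form $\omega$ on $E(n)$ with
\begin{equation}\label{form}
\omega|_{W}=dt\wedge\Bigl(dx+\frac{1}{m}\,dy\Bigr)+\sigma ,
\end{equation}
where $\sigma$ is an area form on the $(y,r)$-annulus.
\end{cl}

\noindent{\bf Proof:} Present $E(n)$ as the symplectic fiber sum of $E(1)$ and $E(n-1)$, with fibers of area one (\cite{G}, \cite{GS}). Let $W$ be the neck, on which the fiber sum form $\omega_{0}$ is a product $dt\wedge dx+\sigma$, and let $X_{0},X_{1}$ be the two fiber exteriors. They are simply connected, because $E(1)$ and $E(n-1)$ are, and a punctured section contracts the meridian of the fiber.

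By excision and duality, $H^{3}(E(n),W;\R)\cong H_{1}(X_{0}\sqcup X_{1};\R)=0$. So some closed $2$-form on $E(n)$ restricts on $W$ to $dt\wedge dy+d\beta$, for a $1$-form $\beta$. Extending $\beta$ to $E(n)$ and subtracting $d\beta$, we get a closed form $\eta$ with $\eta|_{W}=dt\wedge dy$. For all large $m$ the form $\omega=\omega_{0}+\eta/m$ is symplectic. \qed

\medskip

Neither $\omega$ nor $m$ depends on $p$ or $q$. We use this $m$ in Section \ref{knots}. The functions
\[
t,\qquad w=e^{2\pi i(mx+y)},\qquad \zeta=\frac{r}{1-r}\,e^{2\pi i x}
\]
identify the interior of $W$ with $S^{1}\times(S^{1}\times\C^{*})$, and we set
\[
T^{p,q}=S^{1}\times K_{p,q}\subset W\subset E(n).
\]

\begin{pr}\label{prop}
The torus $T^{p,q}$ is symplectic, it represents $q[F]$, and $\pi_{1}(E(n)\setminus T^{p,q})\cong G_{p,q}$.
\end{pr}

\noindent{\bf Proof:} If $v$ is a positive tangent vector to $K_{p,q}$, then (\ref{form}) and Lemma \ref{knot} give
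\[
\omega(\partial_{t},v)=\frac{1}{2\pi m}\,(d\arg w)(v)>0 ,
\]
so the torus is symplectic.

Along the $x$-circle, $(w,\zeta)$ has winding numbers $(m,1)$. By Lemma \ref{knot}, $K_{p,q}$ is homologous in $S^{1}\times\C^{*}$ to $q$ times this circle. Taking the product with the $t$-circle gives $[T^{p,q}]=q[F]$.

Finally, $\pi_{1}(W\setminus T^{p,q})=\Z\times\pi_{1}((S^{1}\times\C^{*})\setminus K_{p,q})$. By van Kampen's theorem, attaching the simply connected pieces $X_{0}$ and $X_{1}$ divides this group by the normal closure of the loops in $\partial W$. These are generated by the $t$-circle, together with a meridian and a parallel of each of the circles $S^{1}\times\{0\}$ and $S^{1}\times\{\infty\}$ in $M$. Killing the $t$-circle and the two meridians leaves $\pi_{1}(M\setminus K_{p,q})$. Killing the two parallels then leaves $G_{p,q}$, by Lemma \ref{knot}. \qed

\section{Infinitely many nonisotopic tori}

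To prove Theorem \ref{main} it remains to recover $k$ from the group $G_{p,q}$. We use the following classical facts (see \cite[Chapter II]{M} or \cite{B}). For $k\geq 7$, the triangle group
\[
\Delta(2,3,k)=\langle a,b\mid a^{2}=b^{3}=(ab^{-1})^{k}=1\rangle
\]
is a cocompact Fuchsian group, in which $a$, $b$ and $ab^{-1}$ are rotations of orders $2$, $3$ and $k$. Its center is trivial, and each of its elements of finite order is conjugate to a power of one of these three rotations.

\medskip

\noindent{\bf Proof of Theorem \ref{main}:} The element $c=a^{2}=b^{3}$ is central in $G_{p,q}$. Since $6$ divides $N$, the relation $a^{N}=b^{N}$ follows from $a^{2}=b^{3}=1$, and so
\[
G_{p,q}/\langle c\rangle=\Delta(2,3,k).
\]
This quotient has trivial center, so $\langle c\rangle$ is the whole center of $G_{p,q}$. Thus $k=q(1+pm)$ is the largest finite order of an element in the quotient of $G_{p,q}$ by its center. For fixed $q$ the groups $G_{p,q}$ are therefore pairwise nonisomorphic, and Proposition \ref{prop} gives the theorem. \qed

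\section{Appendix}

The argument used nothing about $\omega$ beyond Claim \ref{neck}. We record a second choice of form with that property.

\begin{lm}
Claim \ref{neck} holds, with $m=6$, for a K\"ahler form on an elliptic surface $E(n)$. For $n\geq 3$ this form is, as in \cite{V}, a symplectic fiber sum of $T^{2}\times S^{2}$ with $E(1)$, $E(1)$ and $E(n-2)$.
\end{lm}

\noindent{\bf Proof:} Let $E=\C/(\Z+i\Z)$, with coordinate $u=t+ix$, and let $\Sigma\to\PP^{1}$ be a double cover branched at $2n$ points, with involution $\iota$. The minimal resolution of $(E\times\Sigma)/(-1,\iota)$ is a standard model of $E(n)$ (see \cite{GS}). It has $2n$ singular fibers, each a tree of spheres. An invariant product K\"ahler form, modified in the usual way near the exceptional curves, gives a K\"ahler form on the resolution. Away from small disks $D_{1},\dots,D_{2n}$ around the branch points, the surface is then a flat $E$-bundle with monodromy $u\mapsto -u$ around each disk, and the form is $dt\wedge dx+\sigma$ for an area form $\sigma$ on the base.

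The bundle is a product near a circle $\delta$ enclosing only $D_{1}$ and $D_{2}$. Cut the surface over $\delta$ and reglue it by the translation $u\mapsto u+i/12$. This translation is holomorphic, preserves the form and is isotopic to the identity, so the result is again a K\"ahler elliptic surface $E(n)$. Seen from outside $\delta$, the monodromy around $D_{1}$ and around $D_{2}$ is now $u\mapsto i/6-u$.

Let $\gamma$ be a circle that encloses only $D_{2}$ and $D_{3}$ and crosses $\delta$ twice, and let $W$ be the part of the surface over a thin annulus around $\gamma$. The monodromy along $\gamma$ is a translation by $\pm i/6$. For a suitably oriented angular coordinate $y$ on the annulus, $t$ and $x-y/6$ are therefore well defined on $W$ modulo $\Z$. Taking $x-y/6$ as the new $x$, we get (\ref{form}) with $m=6$.

Each side of $W$ fibers over a disk and contains a singular fiber. Its fundamental group is generated by loops in a regular fiber and by lifts of loops around the critical values. Each of these is freely homotopic into a regular neighborhood of a singular fiber, which is simply connected. So both sides are simply connected.

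For the last statement, take $\delta$, a circle enclosing $D_{3}$ and $D_{4}$, and a circle enclosing $D_{5},\dots,D_{2n}$, so that the three bound a pair of pants. Over it the bundle and the form are products. Cutting over the three circles and capping off with copies of $E\times D^{2}$ exhibits the fiber sum. \qed

\medskip

With this form and $q=1$, the relation $a^{6}=b^{6}$ reads $c^{3}=c^{2}$. The complement of $T^{p,1}$ then has fundamental group exactly $\Delta(2,3,6p+1)$.

\end{document}
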